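\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\pv}{\pi_{vac}}
\newcommand{\Uv}{U_{vac}}
\newcommand{\Aobs}{\mathcal{A}_{obs}}

\begin{document}
\title{Uniqueness and Non-Uniqueness\\ of Quantized Symplectic Reduction:\\
The St\"uckelberg-Kibble Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wiedemann and Landsman obtained the vacuum representation of the
St\"uckelberg-Kibble model by averaging exponential vectors over the gauge
group, and asked which other realisations of the observables this kind of
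Rieffel induction allows. We determine all separable representations that
arise from cut-off independent averaging in Fock space, for every linear
bosonic gauge theory. On polynomials in the constraints, multiplied by
exponentials, a nonzero result is always the Fock representation. This
uniqueness theorem is sharp: if infinitely many gauge quanta are admitted,
with however rapid a decay, every continuous separable representation is
induced, and no other separable one. For the St\"uckelberg-Kibble model the
classification extends to the space-time translations. In particular, the
thermal representations, with their dynamics, are induced from the same
unphysical Fock space as the vacuum.
\end{abstract}

\section{Introduction}
A gauge theory may be quantized by representing the unconstrained fields on a
Hilbert space and imposing the constraints afterwards. For a non-compact
gauge group the second step is not a projection. Instead, one averages matrix
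elements over the group. Landsman \cite{Landsman} identified this prescription
with Rieffel induction \cite{Rieffel} and showed it to be a quantum analogue
of Marsden-Weinstein reduction. It also underlies refined algebraic
quantization \cite{ALMMT}. The average converges at best on a dense domain,
and the physical theory might depend on the domain chosen.

For finite-dimensional Lie groups, Giulini and Marolf \cite{GM} proved that a
sufficiently convergent, nonzero average is the only possible physical inner
product on a given domain, up to scale. They explicitly set aside both field
theories and the choice of the domain. That choice is not fixed by consistency
even for one constraint \cite{Marolf95}, and it appears among the open
problems listed in \cite{Marolf00}.

For infinite-dimensional groups, the results known to us are constructions on
particular domains. Landsman and Wiedemann \cite{LW} defined the average for
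free electrodynamics as a limit over finite-dimensional subgroups, on the span
$L$ of the exponential vectors. The same authors treated the
St\"uckelberg-Kibble model in \cite{WL}, where they found the Fock space of a
massive vector boson, with positive energy. They closed by asking what other
realisations of the observables the method admits. Later work includes
Yang-Mills theory on a circle \cite{LWren}, the master constraint for free
fields \cite{DT}, and regularized averages for infinitely many abelian
constraints \cite{HT}.

Here we let the domain vary, keeping the Fock space and the averaging
prescription, and we require that the result be independent of the cut-off.
Chapter 2 treats an arbitrary linear bosonic gauge theory. We first extend the
conclusion of \cite{LW,WL} from $L$ to every such domain built from
exponentials and vectors with finitely many gauge quanta (Theorem 1). We then
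show that no decay condition can replace the word `finitely', and classify the
separable representations that occur (Theorem 2). Chapter 3 deals with the
St\"uckelberg-Kibble model. There we classify the representations induced from
translation-invariant domains, together with their energy-momentum operators
(Theorem 3). The spectrum condition holds on the domains of Theorem 1, but
fails in general.

Several ideas used below come from elsewhere. The average amounts to
evaluating a Gaussian functional at a point. For Wiener chaoses this is an old
problem, in which the r\^ole of trace-class kernels is well known
\cite{JK,Harge}. Theorem 1 rests on the theorem of Bogdanowicz and
Pe\l czy\'nski on multilinear forms on $c_0$ \cite{Bog,Pel}. That any
representation of a Weyl algebra can be approximated in Fock space goes back
to Fell \cite{Fell}, and in Chapter 3 we use the absorption property of the
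regular representation. What we have to add is a way of encoding such
approximations in fixed vectors, so that they emerge from the gauge average
for all cut-offs at once.

\section{The quantization of linear gauge theories with Rieffel induction}
We first fix the setting and the meaning of the gauge average. The last two
subsections contain the uniqueness theorem and the classification.

\subsection{Marsden-Weinstein reduction and Weyl algebras}
Let $S$ be a separable complex Hilbert space, with inner product antilinear in
the first entry. We regard it as a phase space with symplectic form
$B=2\,{\rm Im}(.,.)$. The gauge group is a closed real subspace $T\subset S$
on which $B$ vanishes, acting by translations. The zero level of the moment
map is $N=\{\phi\mid B(\phi,T)=0\}$. With $K=(T+iT)^\perp$ one has
\be
S=T\oplus iT\oplus K,\qquad N=T\oplus K ,
\ee
so that the Marsden-Weinstein quotient $N/T$ is $K$. We assume that $T$ and
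$K$ are infinite-dimensional. Such data arise from a linear bosonic gauge
theory, of any spin and on any space-time, by choosing a pure quasi-free state
of the unconstrained fields and completing in the one-particle norm.

The Weyl operators satisfy
$W(\phi)W(\phi')=\e^{-iB(\phi,\phi')/2}W(\phi+\phi')$. Those with $\phi\in N$
are the weak observables, and the algebra of observables $\Aobs$ is the Weyl
algebra over $K$. On the Fock space $\HH$ over $S$, with vacuum $\Omega$, we
put $\pi(W(\phi))=\exp i(a(\phi)+a^*(\phi))$. Let $\pv$ be the corresponding
irreducible representation of $\Aobs$ on the Fock space $\F$ over $K$.

The constraints $q(t)=a(t)+a^*(t)$, $t\in T$, commute. In the vacuum they are
centred Gaussian variables with covariance $(t,t')$, on a probability space
with measure $\gamma$. In this picture \cite{Janson},
\be
\HH=L^2(\gamma)\otimes\F,\qquad
\pi(W(t+\kappa))=\e^{iq(t)}\otimes\pv(W(\kappa))\quad(t\in T,\ \kappa\in K).
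\ee
Vectors in $\HH$ are $\F$-valued functions of $q$, and we identify $\F$ with
the constant functions. Quanta in $T+iT$ are called {\em gauge quanta}, and
$\nu$ is their number operator. The vectors with at most $r$ gauge quanta form
the closure of the $\F$-valued polynomials of degree at most $r$ in the
$q(t)$. We write $\langle\,\cdot\,\rangle$ for the $\gamma$-mean and
$\|\cdot\|_p$ for the norm in $L^p(\gamma)$.

\subsection{Averaging over the gauge group}
Let $\Sm=\bigcap_r{\rm Dom}\,\nu^r$, with the graph norms. This space is
stable under the Weyl operators. Throughout, $F$ and $G$ denote
finite-dimensional subspaces of $T$, and $P_F$ is the orthogonal projection
onto $F$.

The number operator of the modes in $F$ is a harmonic oscillator Hamiltonian,
bounded by $\nu$. Hence a vector $\Psi\in\Sm$, multiplied by the square root
of the Gaussian density, is a Schwartz function of the coordinates
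$q|_F$. Setting these coordinates to zero defines a continuous map
$E_F:\Sm\to\Sm$. On polynomials it replaces $q(t)$ by $q(t-P_Ft)$. Fourier
inversion gives
\be
(\Psi,\Phi)_F:=(2\pi)^{-\dim F/2}\int_F dt\,(\Psi,\pi(W(t))\Phi)
=(E_F\Psi,E_F\Phi), \label{av}
\ee
normalized so that $(\Omega,\Omega)_F=1$. One has $E_GE_F=E_G$ for
$F\subset G$, $E_GE_F=E_{F\oplus G}$ for $F\perp G$, and
\be
E_F\,\pi(W(t+\kappa))=\pi(W(t-P_Ft+\kappa))\,E_F . \label{inter}
\ee

An {\em exhaustion} is an increasing sequence $(F_i)$ with dense union in $T$.
We call a linear subspace $D\subset\Sm$ an {\em admissible domain} if it is
stable under the weak observables and if, for all $\Psi,\Phi\in D$, the limit
\be
(\Psi,\Phi)_0=\lim_i\,(\Psi,\Phi)_{F_i}
\ee
exists and is the same for every exhaustion. This is the prescription of
\cite{LW}, with independence of the cut-off made part of the definition. We
say that $D$ is {\em generated} by $D_0$ if it is the span of the vectors
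$\pi(W(\phi))\Psi$, $\phi\in N$, $\Psi\in D_0$.

By (\ref{av}), the form $(.,.)_0$ is positive semidefinite. Dividing by its
null space and completing gives a Hilbert space $\HH_D$. By (\ref{inter}), the
weak observables preserve the form. An exhaustion with $t\in F_1$ shows that
$W(t)$ acts trivially on $\HH_D$. Thus $\HH_D$ carries a representation
$\pi_D$ of $\Aobs$, the {\em induced representation}.

A large admissible domain is available at once. Let $\Cc$ consist of the
$\Psi\in\Sm$ for which there is a vector $V\Psi\in\F$ such that
$E_{F_i}\Psi\to V\Psi$ in norm along every exhaustion. Since $P_{F_i}\to1$
strongly, (\ref{inter}) shows that $\Cc$ is admissible, with
\be
(\Psi,\Phi)_0=(V\Psi,V\Phi),\qquad V\pi(W(t+\kappa))=\pv(W(\kappa))V .
\label{V}
\ee
The kernel $\Nn$ of $V$ is stable under the weak observables, and we call its
elements {\em null}. For $z\in T+iT$ and $\kappa\in K$, the exponential vector
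is $\e^{z+\kappa}=\e^{q(z)-z\cdot z/2}\otimes\e^{\kappa}$, where $q$ and the
inner product of $T$ have been extended complex-linearly and bilinearly.
Consequently $L\subset\Cc$ and $V\e^{z+\kappa}=\e^{-z\cdot z/2}\e^\kappa$.
This is the map constructed in \cite{WL}.

Not even all two-particle vectors can be averaged. Let $b$ be a symmetric
Hilbert-Schmidt operator on $T$, with eigenbasis $(t_j)$ and eigenvalues
$b_j$, and put $\Psi=\sum_jb_j(q(t_j)^2-1)\Omega$. Then $E_F\Psi$ is the sum of
$-{\rm tr}(P_FbP_F)\Omega$ and the two-particle vector belonging to
$(1-P_F)b(1-P_F)$. If $b$ is of trace class, $\Psi\in\Cc$. Otherwise a
rearrangement of the eigenbasis gives an exhaustion along which the average
is unbounded.

\subsection{Uniqueness for finitely many gauge quanta}
If $T$ were finite-dimensional, one could take $F=T$, and every admissible
domain would induce $\pv$ or zero. To see how much of this survives, let
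$\Pp\subset\Sm$ be the span of the vectors $\e^{q(z)}\Psi$, where $z\in T+iT$
and $\Psi$ has finitely many gauge quanta. The space $\Pp$ contains $L$ and
all finite-particle vectors, and it is stable under the weak observables. The
number of physical quanta is not restricted.

\begin{theorem}
Every admissible domain $D\subset\Pp$ induces either zero or a representation
unitarily equivalent to $\pv$. If $\Omega\in D$, then $D\subset\Cc$. Hence
$\Cc\cap\Pp$ is the largest admissible domain in $\Pp$ containing the vacuum.
\end{theorem}

The point is that boundedness of the averages forces $E_F\Psi$ to converge in
norm. We need the following fact \cite{Bog,Pel}. {\em If $b$ is a bounded
$s$-linear form on the finitely supported real sequences with the supremum
norm, then the supremum of $|b(x_1,\dots,x_s)|$ over vectors in the unit ball,
with $x_1$ supported in $(m,\infty)$, tends to zero as
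$m\to\infty$.}\footnote{For completeness, here is a proof by induction on $s$.
The case $s=1$ is the duality of $c_0$ and $\ell^1$. Suppose that
$b(x_1^j,\dots,x_s^j)\geq\delta>0$, with the support of $x^j_1$ moving to
infinity. Apply the induction hypothesis to the forms obtained by inserting a
basis vector in one of the other slots. It shows that deleting any fixed number
of initial coordinates of $x_2^j,\dots,x^j_s$ changes the value by $o(1)$.
After such deletions and passage to a subsequence, the values are at least
$\delta/2$ and the supports in each slot are disjoint. Take independent random
signs $\varepsilon_{j,l}$ for $l<s$, and put
$\varepsilon_{j,s}=\prod_{l<s}\varepsilon_{j,l}$. The mean of
$b(\sum_{j\leq J}\varepsilon_{j,1}x_1^j,\dots,\sum_{j\leq J}\varepsilon_{j,s}x_s^j)$
is then at least $J\delta/2$ for every $J$, contradicting boundedness.}

\begin{lemma}
Let $p(\alpha)=\sum_{\beta\subset\alpha,\,|\beta|\leq r}v_\beta$ be a function
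on the finite subsets $\alpha$ of the positive integers, with coefficients
$v_\beta$ in a Hilbert space. If $p$ is bounded, then $p(\{1,\dots,m\})$
converges as $m\to\infty$.
\end{lemma}

To see this, put $p(x)=\sum_\beta v_\beta\prod_{j\in\beta}x_j$ for finitely
supported $x$. If all $x_j\in[0,1]$, then $p(x)$ is a convex combination of
values $p(\alpha)$, and so is bounded. The homogeneous parts $p_s(x)$ are
bounded on this set too, being the coefficients of the polynomial
$\theta\mapsto p(\theta x)$ of degree at most $r$ on $[0,1]$. Polarization,
and splitting of the arguments into positive and negative parts, show that
$p_s$ comes from a bounded symmetric $s$-linear map $b_s$. Apply the fact above
to the $2s$-linear form
${\rm Re}\,(b_s(x_1,\dots,x_s),b_s(x'_1,\dots,x'_s))$. It follows that
$b_s$ is uniformly small when one argument is supported in $(m,\infty)$ and
$m$ is large. For $m'>m$, the difference $p_s(1_{[1,m']})-p_s(1_{[1,m]})$ is a
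sum of $s$ such terms, which proves the lemma.

Now let $D\subset\Pp$ be admissible and $\Psi\in D$. Choose $G_0$ to contain
the real and imaginary parts of the finitely many $z$ occurring in $\Psi$.
Then $E_{G_0}\Psi$ has at most $r$ gauge quanta, for some $r$. After enlarging
$G_0$, we may also assume that
\be
\sup_{F\supset G_0}\|E_F\Psi\|<\infty . \label{bdd}
\ee
Indeed, if no enlargement achieved this, we could inductively build an
exhaustion with $\|E_{F_i}\Psi\|\geq i$.

We claim that the net $(E_F\Psi)_F$, ordered by inclusion, is Cauchy. If not,
there are $\delta>0$ and $G_0\subset G_1\subset\dots$ with
$\|E_{G_j}\Psi-E_{G_{j-1}}\Psi\|\geq\delta$ for all $j$. The maps
$E_j=E_{G_j\ominus G_{j-1}}$ commute, and
\be
p(\alpha):=\prod_{j\in\alpha}E_j\;E_{G_0}\Psi
=\sum_{\beta\subset\alpha}\;\prod_{j\in\beta}(E_j-1)\;E_{G_0}\Psi .
\ee
The factor $E_j-1$ annihilates every monomial that contains no coordinate from
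$G_j\ominus G_{j-1}$. Therefore the terms with $|\beta|>r$ vanish. By
(\ref{bdd}), $p$ is bounded, so $p(\{1,\dots,m\})=E_{G_m}\Psi$ converges by
Lemma 1. This is a contradiction.

The limit $V'\Psi$ of the net is independent of $q|_F$ for every $F$, so it
lies in $\F$. Given $\Psi,\Phi\in D$, choose an exhaustion along which both
nets approach their limits. Together with (\ref{inter}), this shows that
(\ref{V}) holds on $D$ with $V'$ in place of $V$. Thus $\HH_D$ is isomorphic to
an invariant subspace of the irreducible representation $\pv$, which proves
the first assertion.

If $\Omega\in D$, then $D\cap\F$ is dense in $\F$. For $u\in D\cap\F$,
admissibility gives $\|E_{F_i}\Psi-u\|\to\|V'\Psi-u\|$ along every exhaustion.
Letting $u$ approach $V'\Psi$, we find $E_{F_i}\Psi\to V'\Psi$. Hence
$\Psi\in\Cc$, and Theorem 1 is proved.

\subsection{Classification of the induced representations}
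One might expect Theorem 1 to extend to vectors in which large numbers of
gauge quanta are sufficiently improbable. This is false for every rate of
decay.

\begin{theorem}
Let $\rho$ be a representation of $\Aobs$ on a separable Hilbert space
$\HH_\rho$, and let $w$ be any positive function on the non-negative integers.
The following are equivalent.
\begin{itemize}
\item[(a)] $\rho\simeq\pi_D$ for some admissible domain $D$.
\item[(b)] The map $\kappa\mapsto\rho(W(\kappa))$ is strongly continuous for
the norm of $K$.
\item[(c)] $\rho\simeq\pi_D$ for a dense admissible domain $D$ generated by
vectors in ${\rm Dom}\,w(\nu)$.
\end{itemize}
\end{theorem}

Clearly (c) implies (a). Assume (a), and fix an exhaustion. The functions
$\kappa\mapsto(\Psi,\pi(W(\kappa))\Phi)_0$ are pointwise limits of continuous
functions, hence Borel. So $(\kappa,\theta)\mapsto\e^{i\theta}\pi_D(W(\kappa))$
is a Borel homomorphism from the Heisenberg group $K\times\R$ to the unitary
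group of the separable space $\HH_D$. Both groups are Polish, and a Borel
homomorphism between Polish groups is continuous
\cite[Theorem 9.10]{Kechris}. This gives (b).

We now assume (b) and derive (c). Enlarging $w$, we may take it increasing,
with $w(r)\geq2^r$. The idea is to approximate $\rho$ by a sequence of
subspaces of $\F$, and to form vectors that move along this sequence as more
constraints are set to zero.

\subsubsection{Approximate embeddings in the physical Fock space}
Suppose that $\chi$ has at most two quanta in a closed complex subspace
containing $\kappa$. Then
\be
\|(\pv(W(\kappa))-1)\chi\|\leq\|(a(\kappa)+a^*(\kappa))\chi\|
\leq4\|\kappa\|\,\|\chi\| . \label{few}
\ee
Let $K'\subset K$ be a finite-dimensional complex subspace, and let
$K''\perp K'$ be an infinite-dimensional one. By the Stone-von Neumann
theorem, $\HH_\rho=\F(K')\otimes\mathcal M$ with $\mathcal M$ separable, where
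the $W(\kappa')$, $\kappa'\in K'$, act in the Fock representation on the first
factor. Embed $\mathcal M\otimes\ell^2$ isometrically in $K''$, regarded as a
space of one-particle vectors. This gives an isometry
$J:\HH_\rho\otimes\ell^2\to\F(K')\otimes K''\subset\F$ that intertwines these
Weyl operators. If $\kappa'$ is the projection of $\kappa\in K$ onto $K'$, then
(\ref{few}) yields
\be
\|\pv(W(\kappa))J(\xi\otimes y)-J(\rho(W(\kappa'))\xi\otimes y)\|
\leq4\|\kappa-\kappa'\|\,\|\xi\|\,|y| . \label{J}
\ee
Here and below, $|\cdot|$ is the norm in $\ell^2$ or $\C^d$.

Write $K=\bigoplus_{n\geq0}K^{(n)}$ with infinite-dimensional summands. Choose
increasing finite-dimensional subspaces
$K_n\subset K^{(0)}\oplus\dots\oplus K^{(n-1)}$ with dense union. For $n\geq1$,
let $I_n$ be the map $J$ for $K'=K_n$ and $K''=K^{(n)}$. In what follows we use
only that the $K^{(n)}$ are mutually orthogonal, and that the $I_n$ are
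contractions with the following properties.
\begin{itemize}
\item[(I1)] The range of $I_n$ lies in the space $\F_n$ of vectors having at
least one quantum in $K^{(n)}$ and none in $K^{(n')}$ for $n'>n$.
\item[(I2)] For each $\xi$, $\|I_n(\xi\otimes y)\|\to\|\xi\|$, uniformly for
$|y|=1$.
\item[(I3)] For each $\xi$ and $\kappa$,
$\|\pv(W(\kappa))I_n(\xi\otimes y)-I_n(\rho(W(\kappa))\xi\otimes y)\|\to0$,
uniformly for $|y|=1$.
\end{itemize}
Property (I3) follows from (\ref{J}) and (b). Note that the $\F_n$ are
mutually orthogonal.

\subsubsection{Constructing the weights}
Fix integers $m_n\geq1$. Here $m_n=1$ would do, but Chapter 3 needs other
values. There are real polynomials $s_n,c_n$ such that
\be
s_n(0)=1,\quad s_n(1)=0,\quad
|s_n(Q)^2+c_n(Q)^2Q^{m_n}-1|\leq2^{-n}\ \ (0\leq Q\leq2). \label{sc}
\ee
Indeed, take a continuous $s:[0,2]\to[0,1]$, equal to $1$ near $0$ and to $0$
on $[1,2]$. Approximate $s$ and $(1-s^2)^{1/2}Q^{-m_n/2}$ uniformly by
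polynomials, and correct the two values of $s_n$ by an affine term.

Let $t_{n,j},t'_{n,j}$, $1\leq j\leq d_n$, $n\geq 1$, be an orthonormal family
in $T$. The dimensions $d_n\geq n$ will be chosen shortly. Define
\be
z_n=(2d_n)^{-1/2}\big(q(t_{n,j})+iq(t'_{n,j})\big)_j\in\C^{d_n},
\qquad Q_n=|z_n|^2 .
\ee
The $Q_n$ are independent, with mean $1$ and variance $1/d_n$, and each of
their moments is bounded independently of $d_n$. Thus $Q_n$ is close to $1$ in
the vacuum, although it vanishes on the constraint surface. Identifying
$(\C^{d_n})^{\otimes m_n}$ with a subspace of $\ell^2$, we put $\sigma_0=1$ and
\be
\begin{aligned}
\sigma_n&=s_1(Q_1)\cdots s_n(Q_n), &
X_n&=\sigma_{n-1}\,c_n(Q_n)\,z_n^{\otimes m_n},\\
Y_n&=\big(c_n(Q_n)z_n^{\otimes m_n},\,s_n(Q_n)\big), & R_n&=|Y_n|^2 .
\end{aligned}
\ee
Both $\sigma_n$ and $X_n$ are polynomials in $q$. Their degrees are bounded by
an increasing sequence $h_n$ that does not depend on the dimensions. A
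superscript $F$ will indicate that $E_F$ has been applied.

The vector $z_n$ is the sum of $z_n^F$ and an independent centred vector. By
Jensen's inequality, the mean of a convex function of $z_n^F$ is at most that
of $z_n$. So the moments of $Q_n^F$ are bounded independently of $d_n$ and
$F$, and
\[
\gamma(Q_n^F>2)\leq2\langle(Q_n^F-\tfrac32)_+\rangle
\leq2\langle|Q_n-1|\rangle\leq2d_n^{-1/2}.
\]
By (\ref{sc}) and the Cauchy-Schwarz inequality, for sufficiently large $d_n$
we have
\be
\|R_n^F-1\|_{2^{n+2}}\leq2^{1-n}\quad\mbox{for all }F, \label{R}
\ee
including $F=0$. Since $s_n(1)=0$, we also have $\|s_n(Q_n)\|_2\to0$ as
$d_n\to\infty$. We choose the $d_n$ successively, so large that (\ref{R}) holds
and
\be
w(h_{n+1})\,\|\sigma_n\|_2\leq2^{-n}. \label{w}
\ee
Independence and (\ref{R}) give $\|X_{n+1}\|_2\leq\sqrt2\,\|\sigma_n\|_2$.
Hence, for $\xi\in\HH_\rho$, the series
\be
\Psi_\xi=\sum_{n\geq1}I_n(\xi\otimes X_n) \label{Psi}
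\ee
converges in the graph norm of $w(\nu)$. In particular it converges in $\Sm$,
and $E_F$ may be applied term by term.

Next we determine the total weight. Put $M=\prod_n(1+|R_n-1|)$, and define
$M^F$ likewise from the $R_n^F$. As $\sum_{n\geq1}2^{-n-2}=1/4$, H\"older's
inequality and (\ref{R}) give
\be
\|M^F\|_4\leq\prod_{n\geq1}(1+2^{1-n})\leq\e^2 . \label{M}
\ee
From $|X_n|^2+\sigma_n^2=\sigma_{n-1}^2R_n$ one obtains by induction
\be
\sum_{n\leq m}|X_n|^2+\sigma_m^2
=1+\sum_{n\leq m}\sigma_{n-1}^2(R_n-1)\leq M, \label{stick}
\ee
and the same holds with superscripts $F$. For fixed $F$, we have
$\|\sigma_m^F\|_2\to0$ by (\ref{w}) and the continuity of $E_F$. With
$\lambda_n=\|X_n^F\|_2$, it follows that
\[
\sum_n\lambda_n^2=1+\sum_n\langle(\sigma^F_{n-1})^2(R_n^F-1)\rangle .
\]
The $n$-th term on the right is bounded by $\e^2\|R_n^F-1\|_2\leq\e^22^{1-n}$.

Now let $F$ run through any exhaustion. For fixed $n$, $z_n^F\to0$ in every
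$L^p$, $p<\infty$. Therefore $R_n^F\to1$ and $X_n^F\to0$ in these spaces, and
dominated convergence gives
\be
\lambda_n\to0\ \mbox{ for each }n,\qquad\sum_n\lambda_n^2\to1 . \label{esc}
\ee
The weights thus escape to $n=\infty$, and nothing is lost on the way.

\subsubsection{The physical Hilbert space}
The vectors $\Theta_n(\xi)=I_n(\xi\otimes X_n^F)$ are mutually orthogonal by
(I1), have norm at most $\lambda_n\|\xi\|$, and add up to $E_F\Psi_\xi$. From
(I2), (\ref{esc}) and polarization we find, along every exhaustion,
\be
(\Psi_\xi,\Psi_\eta)_{F}\to(\xi,\eta). \label{iso}
\ee

To identify the action of the observables, let $\|\xi\|=1$ and
$\xi'=\rho(W(\kappa))\xi$. Expand
$(E_F\Psi_{\xi'},\pi(W(\kappa))E_F\Psi_\xi)$ in the $\Theta_n$. The diagonal
terms have a sum tending to $1$, by (I2), (I3) and (\ref{esc}).

For the other terms, let $\kappa_n$ be the projection of $\kappa$ onto
$K^{(n)}$. If $\chi$ has no quanta in $K^{(n)}$, the part of
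$\pi(W(\pm\kappa))\chi$ with at least one such quantum has norm
$(1-\e^{-\|\kappa_n\|^2})^{1/2}\|\chi\|\leq\|\kappa_n\|\,\|\chi\|$. By (I1),
this applies to $\chi=\sum_{j<n}\Theta_j(\xi)$ and to
$\chi=\sum_{j<n}\Theta_j(\xi')$. The off-diagonal terms therefore contribute at
most
\[
2\Big(\sum_j\lambda_j^2\Big)^{1/2}\sum_n\|\kappa_n\|\,\lambda_n .
\]
This tends to zero, because $(\|\kappa_n\|)$ is square-summable and
$(\lambda_n)$ tends weakly to zero in $\ell^2$. In view of (\ref{iso}),
\be
\pi(W(\kappa))\Psi_\xi-\Psi_{\rho(W(\kappa))\xi}\in\Nn . \label{null1}
\ee
For $t\in T$, (\ref{stick}) and (\ref{M}) give
$\|E_F(\pi(W(t))-1)\Psi_\xi\|^2\leq\langle q(t-P_Ft)^2M^F\rangle\to0$, so that
\be
\pi(W(t))\Psi_\xi-\Psi_\xi\in\Nn . \label{null2}
\ee

Let $\mathcal Z\subset\Nn$ be the space of $\F$-valued polynomials in finitely
many $q(t)$ that vanish at $q=0$. It is dense in $\HH$: if $\Phi$ is any such
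polynomial, vanishing at $q=0$ or not, then $Q_n\Phi\in\mathcal Z$ and
$Q_n\Phi\to\Phi$. Let $D$ be generated by $\mathcal Z$ and the $\Psi_\xi$, all
of which lie in ${\rm Dom}\,w(\nu)$. By (\ref{null1}) and (\ref{null2}), each
vector of $D$ is the sum of some $\Psi_\eta$ and a null vector. By (\ref{iso}),
$D$ is admissible and $\xi\mapsto\Psi_\xi$ defines a unitary map from
$\HH_\rho$ onto $\HH_D$. By (\ref{null1}), this map intertwines $\rho$ and
$\pi_D$. The proof of Theorem 2 is complete.

The new representation may also be obtained by enlarging the domain of
\cite{WL}. For $v\in\F$ with components $v_n\in\F_n$ one has
$|(v,E_F\Psi_\xi)|\leq\|\xi\|\sum_n\lambda_n\|v_n\|\to0$. So $D+L$ is
admissible and induces $\rho\oplus\pv$.

Independence of the cut-off is needed in Theorem 1 as well. Fix one strictly
increasing exhaustion, and unit vectors $t_i\in F_i\ominus F_{i-1}$, where
$F_0=0$. Take the isometries $I_n$ of subsection 2.4.1 and a unit vector $y$.
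For $0\leq\theta\leq1$ put
\[
J(n+\theta)\xi=\cos\tfrac{\pi\theta}{2}\,I_n(\xi\otimes y)
+\sin\tfrac{\pi\theta}{2}\,I_{n+1}(\xi\otimes y).
\]
With $\theta_i=1+\sum_{j\leq i}1/j$, the vector
\[
\Psi'_\xi=J(\theta_0)\xi+\sum_{i\geq1}(1-q(t_i)^2)\,
\big(J(\theta_i)-J(\theta_{i-1})\big)\xi
\]
has at most two gauge quanta, and $\|E_{F_i}\Psi'_\xi-J(\theta_i)\xi\|\to0$.
By (I3), averaging along this one exhaustion induces $\rho$.

To sum up: finitely many gauge quanta and independence of the cut-off together
force the Fock representation. If either requirement is dropped, all
continuous separable representations appear.

\section{Application to the St\"uckelberg-Kibble model}
We now specify $S$, $T$ and $K$ for the model of \cite{WL}. We then ask
whether translation invariance of the domain restores uniqueness, or at least
positivity of the energy.

\subsection{Marsden-Weinstein reduction for the St\"uckelberg-Kibble model}
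The fields $A_\mu$ and $\varphi$ satisfy the Klein-Gordon equation with mass
$e>0$. The gauge transformations are $A_\mu\to A_\mu+\partial_\mu g$,
$\varphi\to\varphi-eg$, where $g$ solves the same equation. We describe a real
solution by the coefficients of $\e^{-ikx}$, where
$kx=k_0x_0-{\bf k}\cdot{\bf x}$ and $k_0=({\bf k}^2+e^2)^{1/2}$. These are taken
square-integrable for the measure $d^3{\bf k}/(2\pi)^32k_0$.

Write $\psi=(A_1,A_2,A_3,\varphi)$. Up to an overall sign convention, the
symplectic form is twice the imaginary part of the Poincar\'e-invariant
indefinite product $-(A_0,A_0')+(\psi,\psi')$. As in \cite{WL}, we use the
Fermi trick \cite{CGH} and let $S=L^2\otimes\C^5$ consist of the pairs
$(\overline{A_0},\psi)$, so that this form equals $B$. In terms of $u=k_0g$ and
the unit vector $\epsilon({\bf k})=(i{\bf k},-e)/k_0\in\C^4$, the gauge group is
\be
T=\{t(u)=(i\overline u,\,u\epsilon)\mid u\in L^2\},\qquad
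(t(u),t(u'))=2\,{\rm Re}(u,u') .
\ee
It is closed and $B$ vanishes on it. One finds
\be
K=\{(0,\psi)\mid\overline{\epsilon({\bf k})}\cdot\psi({\bf k})=0\},\qquad
N=\{(\overline{A_0},\psi)\mid\overline{\epsilon}\cdot\psi=iA_0\} .
\ee
The equation for $N$ is the 't Hooft condition $\partial^\mu A_\mu=e\varphi$.
The three coordinates on $K$ are the two transverse components and
\[
\frac{e}{k_0}\,\frac{{\bf k}\cdot{\bf A}}{|{\bf k}|}
+i\,\frac{|{\bf k}|}{k_0}\,\varphi ,
\]
which is the Bogoliubov-transformed longitudinal component of \cite{WL}. On
$N$, the indefinite product equals the inner product of the $K$-components.
Hence the Poincar\'e group acts unitarily on $K\simeq N/T$, in the
representation of mass $e$ and spin one carried by
$A_\mu+e^{-1}\partial_\mu\varphi$.

\subsection{Rieffel induction for the St\"uckelberg-Kibble model}
\subsubsection{Translation-invariant domains}
A translation $\phi\mapsto\phi_a$, $a\in\R^4$, multiplies $A_\mu$, $\varphi$
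and $u$ by $\e^{ika}$. It is unitary on $S$ and preserves $T$ and $K$. Its
second quantization $U(a)$ commutes with $\nu$, substitutes $q(t_a)$ for
$q(t)$, and acts on $\F$ by the positive-energy representation $\Uv(a)$.

Since $U(a)E_F=E_{F_a}U(a)$ and translates of exhaustions are exhaustions,
$\Nn$ is translation-invariant. For the same reason, a translation-invariant
admissible domain $D$ gives a unitary representation $U_D$ on $\HH_D$. The
pair $(\pi_D,U_D)$ is {\em covariant}:
$U_D(a)\pi_D(W(\kappa))U_D(a)^*=\pi_D(W(\kappa_a))$.

If $D\subset\Pp$, the limit $V'$ of subsection 2.3 intertwines $U$ and $\Uv$.
So on all these domains a nonzero result is the pair $(\pv,\Uv)$ found in
\cite{WL}. In general one has the following classification.

\begin{theorem}
Let $(\rho,U_\rho)$ be a covariant pair for the St\"uckelberg-Kibble model on
a separable Hilbert space. It is unitarily equivalent to $(\pi_D,U_D)$ for some
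translation-invariant admissible domain $D$ if and only if
$\kappa\mapsto\rho(W(\kappa))$ and $a\mapsto U_\rho(a)$ are strongly
continuous. In that case, for any positive function $w$, $D$ may be chosen
dense and generated by vectors in ${\rm Dom}\,w(\nu)$.
\end{theorem}

The functions $a\mapsto(\Psi,U(a)\Phi)_F$ are continuous, so necessity follows
from the Borel argument of subsection 2.4. For sufficiency we keep the vectors
(\ref{Psi}), but make particular choices of $I_n$, $m_n$ and $z_n$. The
obstacle is that $\Uv$ has positive energy, whereas $U_\rho$ need not. We
shall reproduce $U_\rho$ up to a large energy shift, and then cancel the shift
with gauge quanta of negative energy.

\subsubsection{Covariant embeddings}
Let $K_\Lambda\subset K$ be the subspace of modes with $k_0\leq\Lambda$. We
choose an increasing sequence $\Lambda_n\to\infty$, $\Lambda_n>e$, and
finite-dimensional complex subspaces $K_n\subset K_{\Lambda_n}$ such that
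\be
\sup_{|x|\leq n}\|\kappa-P_{n,x}\kappa\|\to0\quad\mbox{for every }\kappa\in K .
\label{Pnx}
\ee
Here $|x|$ is the Euclidean norm on $\R^4$, and $P_{n,x}$ projects onto the
translate of $K_n$ by $x$. Such a choice is possible. Take a dense sequence in
$K$ of vectors of bounded energy. The translates by $|x|\leq n$ of its first
$n$ members form a compact set, which can be approximated within $1/n$ by a
finite-dimensional subspace of some $K_{\Lambda_n}$.

Let $J_n:\HH_\rho\to\F(K_{\Lambda_n})$ be the isometry of subsection 2.4.1
for $K'=K_n$ and $K''=K_{\Lambda_n}\ominus K_n$, with a fixed unit vector $y$.
Take a smooth $f$ of norm one in $L^2(\R^4)$, supported in the unit ball, and
put $f_n(x)=n^{-2}f(x/n)$. Define an isometry
$Z_n:\HH_\rho\to L^2(\R^4)\otimes\F(K_{\Lambda_n})$ by
\be
(Z_n\xi)(x)=f_n(x)\,\Uv(x)J_nU_\rho(-x)\xi .
\ee
With $(\tau(a)f)(x)=f(x-a)$, substitution gives
\be
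\|(\tau(a)\otimes\Uv(a))Z_n\xi-Z_nU_\rho(a)\xi\|
=\|\tau(a)f_n-f_n\|\,\|\xi\|\to0 . \label{Z1}
\ee
By covariance, $\Uv(x)J_nU_\rho(-x)$ satisfies (\ref{J}) for the translate of
$K_n$. Let $\kappa^-$ be the projection of $\kappa$ onto $K_{\Lambda_n}$. Then
\be
\begin{aligned}
&\|(1\otimes\pv(W(\kappa^-)))Z_n\xi-Z_n\rho(W(\kappa))\xi\|\\
&\quad\leq\sup_{|x|\leq n}\Big(4\|\kappa-P_{n,x}\kappa\|\,\|\xi\|
+\|\rho(W(P_{n,x}\kappa))\xi-\rho(W(\kappa))\xi\|\Big)\to0 ,
\end{aligned} \label{Z2}
\ee
by (\ref{Pnx}) and the continuity of $\rho$.

It remains to accommodate the factor $L^2(\R^4)$ inside $\F$. After Fourier
transformation, $\tau(a)$ is multiplication by $\e^{ipa}$. Let $\Pi_n$ be the
restriction to $|p|\leq r_n$, which commutes with the operators in (\ref{Z1})
and (\ref{Z2}). Choose $r_n$ so large that $(1-\Pi_n)Z_n\xi\to0$ for a
countable dense set of $\xi$, and hence for all $\xi$.

Next choose integers $m_n$ so large that the interval
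$[m_ne/2-r_n,\,m_ne/2+r_n]$ lies above $\Lambda_n$ and above the preceding
intervals. Let $K^{(n)}\subset K$ consist of the modes with $k_0$ in this
interval. Consider two particles whose total four-momentum $P$ is within $r_n$
of $(m_ne,{\bf 0})$. Their energies differ by at most $|{\bf P}|\leq r_n$, so
both lie in the interval. Moreover, all such $P$ satisfy $P^2>4e^2$. In that
region the two-particle representation of the translations has Lebesgue
spectrum of infinite multiplicity, as one sees by using $P$ and the direction
of the relative momentum as coordinates. Hence there is an isometry $\iota_n$
from $\Pi_nL^2(\R^4)\otimes\ell^2$ into the two-particle space over $K^{(n)}$
with
\[
\Uv(a)\,\iota_n=\e^{im_nea_0}\,\iota_n\,(\tau(a)\otimes1).
\]

We define $I_n(\xi\otimes y)$ by applying $\iota_n$ to the factors $L^2(\R^4)$
and $\ell^2$ of $\Pi_nZ_n\xi\otimes y$. The result lies in
$\F(K^{(n)})\otimes\F(K_{\Lambda_n})\subset\F$. These maps are contractions,
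and (I1) and (I2) hold by construction. Property (I3) follows from (\ref{Z2})
and from (\ref{few}) applied to $\kappa-\kappa^-$, since there are only two
quanta above the energy $\Lambda_n$. Finally, (\ref{Z1}) gives
\be
\varepsilon_n:=\sup_{|y|=1}\|\e^{-im_nea_0}\Uv(a)I_n(\xi\otimes y)
-I_n(U_\rho(a)\xi\otimes y)\|\to0 \label{I4}
\ee
for each $a$ and $\xi$. The spaces $\F_n$ are now translation-invariant.

\subsubsection{Cancellation of the energy shift}
With these $m_n$, fix $s_n$, $c_n$ and $d_n$ as in subsection 2.4.2. That
choice did not depend on the orthonormal family in $T$, which is still at our
disposal. Let $\delta_n\downarrow0$ be a strictly decreasing sequence, to be
specified below. Take orthonormal functions $u_{n,1},\dots,u_{n,d_n}$ supported
in $\delta_{n+1}<|{\bf k}|<\delta_n$, and put $t_{n,j}=t(u_{n,j})/\sqrt2$,
$t'_{n,j}=t(iu_{n,j})/\sqrt2$. Then
\[
z_n=d_n^{-1/2}(\zeta(u_{n,j}))_j,\qquad
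\zeta(u)=\tfrac12\big(q(t(u))+iq(t(iu))\big).
\]
The map $\zeta$ is {\em antilinear}, and $\|\zeta(u)\|_2=\|u\|$.

Fix $a$, and let a prime denote the quantities built in the same way from the
orthonormal functions $\e^{i(ka-ea_0)}u_{n,j}$. All estimates of subsection
2.4.2 hold for them. By antilinearity, $U(a)$ replaces $z_n$ by
$\e^{-iea_0}z_n'$, and hence $X_n$ by $\e^{-im_nea_0}X_n'$. Therefore
\be
U(a)\Psi_\xi=\sum_n\e^{-im_nea_0}\,\Uv(a)I_n(\xi\otimes X_n') ,
\ee
where the phase is the one needed in (\ref{I4}). The $n$-th term takes values
in $\F_n$, so the terms are orthogonal, and
\be
\|E_F(U(a)\Psi_\xi-\Psi_{U_\rho(a)\xi})\|
\leq\|\xi\|\Big(\sum_n\|X_n'^F-X_n^F\|_2^2\Big)^{1/2}
+\Big(\sum_n\varepsilon_n^2\lambda_n^2\Big)^{1/2}. \label{cov}
\ee
The last term tends to zero along every exhaustion, by (\ref{esc}) and
(\ref{I4}).

For the first term, note that $(X_1,\dots,X_m,\sigma_m)$ is a function of
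$Y_1,\dots,Y_m$. Replace the $Y_j$ by the $Y_j'$ one at a time. The $j$-th
replacement changes this vector by at most $(MM')^{1/2}|Y_j'-Y_j|$, as follows
from (\ref{stick}) applied to the factors before and after the $j$-th. The
same holds with superscripts $F$. H\"older's inequality and (\ref{M}) then give
\be
\Big(\sum_n\|X_n'^F-X_n^F\|_2^2\Big)^{1/2}
\leq\e^2\sum_j\|Y_j'^F-Y_j^F\|_4 . \label{tel}
\ee
Each summand on the right tends to zero along every exhaustion, since
$z_j^F$ and $z_j'^F$ do.

On the support of the $u_{j,l}$ one has
$|ka-ea_0|\leq(|a_0|+|{\bf a}|)\delta_j$. Since $E_F$ does not increase the
variance of a linear function of $q$, this number also bounds
$\|z_j'^F-z_j^F\|_2$. Now $Y_j$ is a fixed polynomial in $z_j$ and
$\overline{z_j}$, and the $L^p$-norms of a centred Gaussian vector are bounded
by constant multiples of its $L^2$-norm. Hence
\[
\|Y_j'^F-Y_j^F\|_4\leq C_j(|a_0|+|{\bf a}|)\,\delta_j ,
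\]
where $C_j$ is independent of $a$, of $F$ and of the functions $u_{j,l}$. We
choose the $\delta_j$ so that $C_j\delta_j\leq2^{-j}$. By dominated convergence
(\ref{tel}) tends to zero, and (\ref{cov}) shows that
\be
U(a)\Psi_\xi-\Psi_{U_\rho(a)\xi}\in\Nn . \label{null3}
\ee

Let $D$ be generated by $\mathcal Z$ and all the vectors $U(a)\Psi_\xi$. These
lie in ${\rm Dom}\,w(\nu)$, and $D$ is dense and translation-invariant. By
(\ref{null1}), (\ref{null2}) and (\ref{null3}), each of its vectors is again
the sum of some $\Psi_\eta$ and a null vector. So $D$ is admissible, and
$\xi\mapsto\Psi_\xi$ defines a unitary equivalence of $(\rho,U_\rho)$ with
$(\pi_D,U_D)$. This proves Theorem 3.

\subsubsection{Thermal states and the spectrum condition}
Let $\Gamma(k_0)>1$ be a bounded measurable function, and consider the
quasi-free state
\be
\omega(W(\kappa))=\e^{-(\kappa,\Gamma\kappa)/2}
\ee
on $\Aobs$. Its representation is that of Araki and Woods \cite{AW}. It acts
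on $\F\otimes\overline\F$, with Weyl operators for
$((\Gamma+1)/2)^{1/2}\kappa$ on the first factor and for the conjugate of
$((\Gamma-1)/2)^{1/2}\kappa$ on the second. The translations are
$\Uv\otimes\overline{\Uv}$. This pair is separable and strongly continuous, so
Theorem 3 applies, and the induced Hamiltonian is unbounded below.

The choice $\Gamma=\coth(\beta k_0/2)$, which is bounded because $k_0\geq e$,
gives the equilibrium state of the massive vector field at any inverse
temperature $\beta$. A constant $\Gamma>1$ gives a state invariant under the
full Poincar\'e group. Thus even a convergent average, a trivial action of the
gauge group and a Poincar\'e-invariant induced state do not together imply the
spectrum condition.

\section{Conclusion}
We have determined the separable representations that cut-off independent
gauge averaging produces from the Fock space of a linear gauge theory. The
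result of \cite{WL} is stable under a large change of domain. Within $\Pp$, any
admissible domain with a nonzero average leads to the Fock representation, and
there is a largest one containing the vacuum. For the St\"uckelberg-Kibble
model, the translation-invariant domains of this kind all give the massive
vector boson with positive energy.

Outside $\Pp$, continuity is the only restriction on a separable induced
representation. Neither rapid decay in the number of gauge quanta nor
translation invariance of the domain imposes any further one. For such
representations this answers the closing question of \cite{WL}, and it does so
without changing the unphysical Hilbert space or the averaging formula. Since
the phenomenon is absent for finite-dimensional $T$, it also shows that in
field theory the choice of domain discussed in \cite{GM,Marolf00} can decide
the superselection sector and the temperature.

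Our proofs use the linearity of the constraints throughout, and we make no
claim about non-abelian gauge groups. Non-separable induced representations
have not been classified. Finally, Theorem 3 concerns the translations only,
as the boosts are not unitarily implemented on the unphysical Fock space.

\end{document}
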